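\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\esp{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}_n}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\Lf{\mathcal{L}_{\mathrm{fast}}}
\def\Ls{\mathcal{L}_{\mathrm{slow}}}
\def\Of{\Omega_{\mathrm{fast}}}
\def\Os{\Omega_{\mathrm{slow}}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Criterion for unlimited growth of critical\\
multidimensional models without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a critical multidimensional model with noise of branching type can grow without bound, for a mean matrix that may be reducible or periodic. The threshold known for primitive matrices is then wrong even in order of magnitude: for a critical class followed by a chain of $h$ other critical classes, the critical drift has order $\|x\|^{2^{-h}-1}$. We compute the critical constant in terms of nested square roots and the Gamma function. When there are several terminal classes, it is averaged over the stationary law of a Wright--Fisher process with stable jumps. With polynomial error terms, the condition is necessary and sufficient. We apply it to state-dependent multitype Galton--Watson processes.
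\end{abstract}

\tableofcontents

\section{Introduction}

Consider a population with $d$ types whose composition, a row vector $X_n\in\R_+^d$, evolves according to
\begin{equation}\label{rec}
X_{n+1}=X_nM+g(X_n)+\xi_n,\qquad \esp(\xi_n\mid\F)=0.
\end{equation}
Here $(\F)$ is a filtration to which $(X_n)$ is adapted, $M$ is a non-negative matrix with spectral radius $1$, and $g$ is a small non-negative drift. The basic question is whether $\|X_n\|\to\infty$ with positive probability.

For $d=1$ the answer goes back to Lamperti \cite{lamperti} and Kersting \cite{kersting86}; see \cite{dkw} for refinements. For $d>1$, sufficient conditions were given by Klebaner \cite{klebaner89,klebaner91} and by Gonz\'alez, Mart\'inez and Mota \cite{gmm}. Adam \cite{adam} found the threshold when $M$ is primitive. Let $u,v$ be its right and left Perron vectors, with $vu=1$, and let $\sigma^2(X_n)$ be the conditional variance of $\xi_nu$. Then growth is possible or impossible according to whether the limit of
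\begin{equation}\label{classical}
\frac{2r\,g(rv)u}{\sigma^2(rv)},\qquad r\to\infty,
\end{equation}
is larger or smaller than $1$. Kersting \cite{kersting17} extended this to much more general $g$ and $\sigma^2$, again for primitive $M$.

All these results concern an irreducible matrix. This excludes populations in which mutation, differentiation or dispersal goes one way only. It also excludes populations in which every transition is possible at each finite size, but some transitions become rare as the population grows. We know of no earlier counterpart of \eqref{classical} for such models.

In this article we give one, for bounded drift and noise of branching type. This is the regime of all the applications in \cite{adam}. Call a communicating class of types \emph{critical} if its block of $M$ has spectral radius $1$. For a critical class $j$, let $h_j$ be the largest number of further critical classes that a line of descent can visit after $j$, and put $a_j=2^{-h_j}$. We show that \eqref{classical} has to be replaced by
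\begin{equation}\label{ratio}
R(x)=\sum_{j}\Gamma(a_j)\,\kappa_j\,s(x)^{1-a_j}\,g(x)u_j .
\end{equation}
The sum runs over the critical classes, the $u_j$ are non-negative generalized eigenvectors of $M$, the size of the population is $s(x)=\sum_jxu_j$, and the $\kappa_j$ are explicit nested square roots. Growth is decided by comparing $R$ with $1$ near the cone of periodic vectors of $M$. If $R$ depends on the direction within this cone, it has to be averaged over the stationary law of an explicit process of frequencies. When the error terms decay polynomially we also treat the case of equality, which is left open in \cite{adam,kersting17}.

The exponents have a simple explanation. A population of size $z$ needs about $z$ generations to change appreciably. A newcomer in class $j$ sends about $z$ descendants to the end of the chain with probability of order $z^{-a_j}$. So newcomers matter as soon as they arrive at rate $z^{a_j-1}$, and they act through rare large bursts. In particular, the Perron root $\rho(z)$ of the mean matrix at size $z$ does not decide the question. For each $d\ge2$ we give a branching process with Poisson offspring and primitive mean matrices that dies out almost surely although $\rho(z)-1$ has order $z^{-2/d}$. In the setting of \eqref{classical}, the critical order is $1/z$.

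Several ingredients come from earlier work. The exponents $2^{-h}$ appear in the survival probabilities of decomposable critical branching processes, studied by Foster and Ney \cite{fosterney}, and in ``stochastic tunnelling'' in population genetics \cite{imn,dss}. Thresholds for one-dimensional processes with heavy-tailed jumps were computed in \cite{bdmz,gmpw}. Averaging over an angular process is the idea behind Khasminskii's formula \cite{khas}. We use the logarithmic Lyapunov functions of \cite{lamperti,kersting86,adam}, a penalty for transverse deviations in the spirit of \cite{kersting17}, and perturbed test functions \cite{ek}. The main new step is to extend functions of the terminal classes to all classes by solving a hierarchy of heat equations. The extension accounts for a burst before it takes place, and it has small increments along the process.

Section 2 states the criterion and derives it from four lemmas. Section 3 treats state-dependent Galton--Watson processes. The lemmas are proved in Section 4.

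\section{Criterion for unlimited growth}

\subsection{Assumptions}

Type $k$ \emph{leads to} type $l$ if $(M^n)_{kl}>0$ for some $n\ge0$. Let $I$ be the set of critical classes, and let $S_j$ be the set of types that lead to $j\in I$. We write $i\preceq j$ if class $i$ leads to class $j$, and $i\prec j$ if moreover $i\ne j$.

We suppose that every type leads to a critical class. Other types can be left out of the state. They do not contribute to the remaining coordinates of $X_nM$, and the proofs apply to any $\F$-measurable drift that satisfies the bounds required of $g(X_n)$.

The height $h_j$ is the largest $h$ for which there is a chain $j\prec j_1\prec\dots\prec j_h$ in $I$. We put
\[
a_j=2^{-h_j},\qquad a=\min_{j\in I}a_j,\qquad
T=\{j\in I:h_j=0\},\qquad I_i=\{j\succ i:h_j=h_i-1\}.
\]
The classes in $T$ and their types are called \emph{terminal}. A terminal class leads to no type outside itself. If $i\prec j$, then $a_j\ge2a_i$, with equality exactly when $j\in I_i$.

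We use the preferred basis theorem of Rothblum \cite{rothblum} and Richman and Schneider \cite{rs}; see also \cite{schneider}. It states that the generalized eigenspace of $M$ for the eigenvalue $1$ has a basis of non-negative column vectors $(u_j)_{j\in I}$ such that $u_j$ has support $S_j$ and
\begin{equation}\label{basis}
Mu_j=u_j+\sum_{i\prec j}m_{ij}u_i,\qquad m_{ij}>0 .
\end{equation}
Let $v_j$ be the left Perron vector of the block of class $j$, extended by zero, with $v_ju_j=1$. For a state $x$ we write
\[
w_j=xu_j,\qquad s=\sum_{j\in I}w_j,\qquad g_j=g(x)u_j,\qquad
\bar w_j=w_j+s^{a_j}g_j .
\]
Thus $s$ is comparable to $\|x\|$. Throughout, $x$ ranges over the state space of the process, conditional expectations are evaluated at $X_n=x$, and limits are taken as $s\to\infty$. The letters $c,C$ denote positive constants that may change from line to line, and $|y|$ is the sum of the coordinates of a non-negative vector $y$.

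The first three assumptions are always in force.

\begin{itemize}
\item[(A1)] The function $g$ is bounded and has non-negative coordinates.

\item[(A2)] There are positive semidefinite matrices $\Sigma_1,\dots,\Sigma_d$ with $\Sigma_ku_j=0$ for $k\notin S_j$, and a function $\eps(x)\to0$, such that $V(x)=\sum_kx_k\Sigma_k$ satisfies, for $i,j\in I$,
\[
u_j^\top V(v_j)u_j>0,\qquad
\big|\esp\big((\xi_nu_i)(\xi_nu_j)\mid\F\big)-u_i^\top V(x)u_j\big|
\le\eps(x)\sqrt{\bar w_i\bar w_j}.
\]

\item[(A3)] For some $\delta\in(0,1]$ and all $j\in I$,
\[
\esp\big(|\xi_nu_j|^{2+\delta}\mid\F\big)\le C\big(w_j^{1+\delta/2}+w_j+g_j\big),
\qquad
\esp\big(\|\xi_n\|^{2+\delta}\mid\F\big)\le C(1+s)^{1+\delta/2}.
\]
\end{itemize}

In a branching process, $\Sigma_k$ is the limiting covariance matrix of the offspring of type $k$. Multiplying the $u_j$ by positive constants does not affect these assumptions, so we normalize them by
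\[
v_ju_j=1,\qquad u_j^\top V(v_j)u_j=2 .
\]
For $\lambda\in\R_+^T$ define, by induction on the height,
\begin{equation}\label{phi}
\varphi_j(\lambda)=\lambda_j\quad(j\in T),\qquad
\varphi_i(\lambda)=\Big(\sum_{j\in I_i}m_{ij}\varphi_j(\lambda)\Big)^{1/2}\quad(i\notin T).
\end{equation}
The function $\varphi_j$ is homogeneous of degree $a_j$. We set $\kappa_j=\varphi_j(1,\dots,1)$, which completes the definition \eqref{ratio} of $R$. If $M$ is primitive, then $\sigma^2(rv)\sim2r$, and $R(rv)$ is asymptotically equal to \eqref{classical}.

Let $\cC$ be the cone of non-negative row vectors that are supported on the terminal types and periodic under $x\mapsto xM$. If the terminal classes are aperiodic, it is generated by the $v_j$, $j\in T$. Let $x^\flat$ be the sum of the non-terminal coordinates of $x$. The criterion involves $R$ only on the following thin neighbourhood of $\cC$:
\[
\cN=\big\{x:\ x^\flat\le s^{a/2},\ \operatorname{dist}(x,\cC)\le s^{7/8}\big\}.
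\]

To exclude growth we need a bound on the drift outside $\cN$ as well. To obtain growth, the process must be able to reach large states.

\begin{itemize}
\item[(A4)] For large $s$ and all $j\in I$, we have $g_j\le C\big(s^{a_j-1}+x^\flat/s\big)$.
\item[(A5)] For every $K$ there is an $n$ with $\pr(\|X_n\|>K)>0$.
\end{itemize}

The last assumption is used when the drift depends on the frequencies of the terminal classes. Let $\Theta=\{\theta\in\R_+^T:|\theta|=1\}$, and let $\theta(x)\in\Theta$ be proportional to $(w_j)_{j\in T}$. By convention $\theta_j=0$ for $j\notin T$.

\begin{itemize}
\item[(A6)] There are Lipschitz functions $D_j:\Theta\to\R_+$, $j\in I$, such that
\[
\big|s^{1-a_j}g_j-D_j(\theta(x))\big|\le\eps(x)\qquad\text{for large }x\in\cN .
\]
For at least one $j\in I$, the function $D_j(\theta)+\theta_j$ is positive on $\Theta$.
\end{itemize}

The positivity condition is automatic when there is only one terminal class.

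\subsection{Main theorems}

\begin{thm}[Explicit criterion]\label{thm1}
Assume (A1)--(A3).
\begin{enumerate}[i)]
\item If (A4) holds and $\limsup_{x\in\cN}R(x)<1$, then $\pr(\|X_n\|\to\infty)=0$.
\item If (A5) holds and $\liminf_{x\in\cN}R(x)>1$, then $\pr(\|X_n\|\to\infty)>0$.
\item If (A4) holds and, for some $\eta>0$, we have $\eps(x)=O(s^{-\eta})$ and $R(x)\le1+O(s^{-\eta})$ on $\cN$, then $\pr(\|X_n\|\to\infty)=0$.
\end{enumerate}
\end{thm}

With several terminal classes, $R$ may be above $1$ in some directions and below $1$ in others. To settle this case we describe how the frequencies move.

Taking a square root corresponds to subordination by a $1/2$-stable subordinator. Hence each $\varphi_j$ is the Laplace exponent of a subordinator with values in $\R_+^T$. Let $J_j$ be its generator. For $j\in T$ we have $J_j=\partial_j$. For $j\notin T$, homogeneity shows that there is no drift, so that
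\[
J_jf(y)=\int\big(f(y+z)-f(y)\big)\,\nu_j(dz),\qquad
\varphi_j(\lambda)=\int(1-e^{-\lambda\cdot z})\,\nu_j(dz),
\]
where $\nu_j(|z|>r)$ is a constant multiple of $r^{-a_j}$. We extend a polynomial $f$ on $\Theta$ to $\R_+^T\setminus\{0\}$ by $f(y)=f(y/|y|)$, and put
\[
\cA f(\theta)=\sum_{j\in T}\theta_j\,\partial_j^2f(\theta)+\sum_{j\in I}D_j(\theta)\,J_jf(\theta),
\qquad
R_\infty(\theta)=\sum_{j\in I}\Gamma(a_j)\,\kappa_j\,D_j(\theta).
\]
The first sum in $\cA$ is the generator of the neutral Wright--Fisher diffusion.

\begin{thm}[Exact threshold]\label{thm2}
Assume (A1)--(A6). There is a unique probability measure $\mu$ on $\Theta$ such that $\int\cA f\,d\mu=0$ for all polynomials $f$. Let
\[
\Lambda=\int_\Theta R_\infty\,d\mu .
\]
Then $\pr(\|X_n\|\to\infty)$ is zero if $\Lambda<1$ and positive if $\Lambda>1$. If moreover $\eps(x)=O(s^{-\eta})$ for some $\eta>0$, then
\[
\pr(\|X_n\|\to\infty)>0\quad\Longleftrightarrow\quad\Lambda>1 .
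\]
\end{thm}

With one terminal class, $\Theta$ is a point and $\Lambda=\sum_j\Gamma(a_j)\kappa_jD_j$. In general, the proof gives $\Lambda$ up to $O(N^{-1/2})$ from the stationary law of a finite Markov chain describing $N$ individuals.

\subsection{Proof of the theorems}

For $w\in\R_+^I$ and $r>0$, let
\[
r\star w=(r^{a_j}w_j)_{j\in I},\qquad t=t(w)=\sum_{j\in I}w_j^{1/a_j}.
\]
Then $t(r\star w)=r\,t(w)$, and $cs\le t\le Cs^{1/a}$ when $s\ge1$. For a function $G$ of $w$, set
\[
\|G\|=\max_{1\le|\alpha|\le3}\ \sup_w\ (1+t)^{\sum_ja_j\alpha_j}\,|\partial^\alpha G(w)|,
\qquad
[G]_w=\max_{i,j}\ t^{a_i+a_j}|\partial_i\partial_jG(w)| .
\]
Define $\cL=\Lf+\Ls$ and $\Omega=\Of+\Os$ by
\begin{align*}
\Lf G&=\sum_{i\notin T}w_i\Big(\partial_i^2G+\sum_{j\in I_i}m_{ij}\partial_jG\Big),&
\Of&=\sum_{i\notin T}w_it^{-2a_i},\\
\Ls G&=\sum_{i\in T}w_i\,\partial_i^2G+\sum_{j\in I}g_j\,\partial_jG,&
\Os&=\sum_{i\in T}w_it^{-2}+\sum_{j\in I}g_jt^{-a_j}.
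\end{align*}
For a function $U$ of the state we write $\cD U=\esp(U(X_{n+1})\mid\F)-U(X_n)$. Put $\eta_0=a\delta/4$.

The following four lemmas are proved in Section \ref{sec:lemmas}. The first reduces the process to the operator $\cL$.

\begin{lemma}\label{expansion}
Let $G\in C^3(\R_+^I)$ with $\|G\|<\infty$. There is a function $\widetilde G$ on $\R_+^d$ such that $|\widetilde G(x)-G(w)|\le\min(1,C\|G\|s^{-a})$ and, whenever $s^a\ge C(1+\|G\|)$,
\[
|\cD\widetilde G-\cL G|\le C\big(\eps(x)[G]_w+\|G\|s^{-\eta_0}\big)\,\Omega .
\]
The constants do not depend on $G$.
\end{lemma}

The second controls the states outside $\cN$.

\begin{lemma}\label{penalty}
There are non-negative functions $P$ and $\pi$, with $P$ bounded and $P(x)\to0$, such that for large $s$
\[
\cD P\le-\pi+Cs^{-1-\eta_0},\qquad \pi\ge c\,s^{-1-a/4}x^\flat,
\]
and $\pi\ge c\,s^{-1+a/8}$ outside $\cN$.
\end{lemma}

The third provides the Lyapunov functions. For a polynomial $f$, let $|f|_3$ be the largest absolute value on $\Theta$ of the derivatives of order at most $3$ of its extension.

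\begin{lemma}\label{extension}
There are $C^3$ functions $F$, $F^+$ and, for each polynomial $f$, $\hat f$ on $\R_+^I\setminus\{0\}$ with the following properties.
\begin{enumerate}[(a)]
\item $F(r\star w)=F(w)+\log r$, the same holds for $F^+$, and $\hat f(r\star w)=\hat f(w)$. Moreover $|\hat f|\le\max_\Theta|f|$, and the derivatives of $\hat f$ of order at most $3$ are bounded by $C|f|_3$ on $\{t=1\}$.
\item $\partial_jF\ge c\,t^{-a_j}$ for all $j\in I$.
\item $\Lf F=\Lf\hat f=0$ and $\Lf F^+\le-c\,\Of$.
\item On $\cN$, we have $s\,\Ls F=R-1+O\big(s^{-a/2}(1+R)\big)$. Under (A6), we also have $s\,\Ls\hat f=\cA f(\theta(x))+O\big(|f|_3(s^{-a/2}+\eps(x))\big)$ on $\cN$.
\end{enumerate}
\end{lemma}

The fourth solves the Poisson equation for $\cA$ approximately.

\begin{lemma}\label{poisson}
Under (A6), the measure $\mu$ of Theorem \ref{thm2} exists and is unique. For each $N\ge1$ there is a polynomial $f_N$ such that, on $\Theta$,
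\[
|R_\infty+\cA f_N-\Lambda|\le CN^{-1/2},\qquad |f_N|\le C,\qquad |f_N|_3\le CN^3 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
All inequalities below are for large $s$. Since $t\ge cs$,
\begin{equation}\label{slow1}
\Os\le C(1+R)/s .
\end{equation}
Under (A4) we have $R\le C(1+s^{-a}x^\flat)$, and Lemma \ref{penalty} gives
\begin{equation}\label{slow2}
R\le C\ \text{ and }\ \Os\le C/s\ \text{ on }\cN,\qquad
\Os\le Cs^{-a/8}\pi\ \text{ outside }\cN .
\end{equation}

For Theorem \ref{thm1} we put $f_N=0$, and for Theorem \ref{thm2} we take $f_N$ from Lemma \ref{poisson}. In the second case, on $\cN$,
\begin{equation}\label{averaged}
s\,\Ls(F+\hat f_N)=\Lambda-1+O(N^{-1/2})+O\big(N^3(s^{-a/2}+\eps(x))\big).
\end{equation}
Our Lyapunov functions all have the form
\[
U=\widetilde{\psi\circ G}+P,\qquad G=F+\hat f_N+\gamma F^+,\qquad |\gamma|\le1/2 .
\]
Here $\psi$ is smooth, non-negative, constant on $(-\infty,0]$, and equal to $y$, $1/y$ or $\sqrt y$ for $y\ge1$. By Lemma \ref{extension}(a), uniformly in $N$ and $\gamma$,
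\[
G=(1+\gamma)\log t+O(1),\qquad \|\psi\circ G\|\le CN^9,\qquad |\Ls G|\le CN^3\,\Os ,
\]
and $|\Ls F^+|\le C\,\Os$. The chain rule reads
\begin{equation}\label{chain}
\cL(\psi\circ G)=\psi'(G)\,\cL G+\psi''(G)\sum_{i\in I}w_i(\partial_iG)^2 .
\end{equation}

\medskip
\emph{Step 1: below the threshold.}
Consider Theorem \ref{thm1} i), or Theorem \ref{thm2} with $\Lambda<1$. By Lemma \ref{extension}(d) or \eqref{averaged}, we can fix $N$ so that $s\,\Ls(F+\hat f_N)\le-c$ on $\cN$. By \eqref{slow2}, the same holds for $G$ if we fix $\gamma>0$ small enough. Take $\psi(y)=y$ for $y\ge1$. Lemmas \ref{expansion}--\ref{extension} give
\[
\cD U\le-c\gamma\,\Of+\Ls G+o(\Omega)-\pi+o(1/s).
\]
The first term absorbs $o(\Of)$. On $\cN$, the remaining errors are $o(1/s)$, while $\Ls G\le-c/s$. Outside $\cN$, these errors and $\Ls G$ are $o(\pi)$. So $\cD U\le0$ for $s>s_0$, say.

The function $U$ is bounded below and tends to infinity. For each $n_0$, the sequence $(U(X_n))_{n\ge n_0}$, stopped when $s(X_n)\le s_0$, is a supermartingale and has a finite limit. Hence $\pr(\|X_n\|\to\infty)=0$.

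\medskip
\emph{Step 2: above the threshold.}
Consider Theorem \ref{thm1} ii), or Theorem \ref{thm2} with $\Lambda>1$. We can fix $N$ so that $s\,\Ls(F+\hat f_N)\ge c(1+R)$ on $\cN$. We claim that, for a fixed $\gamma<0$ close enough to $0$,
\begin{equation}\label{above}
\cL G\ge c(\Omega+1/s)\ \text{ on }\cN,\qquad
\cL G\ge c\,\Omega-o(\pi)\ \text{ outside }\cN .
\end{equation}
Indeed, $\Lf G\ge c|\gamma|\Of$, and the first bound follows from \eqref{slow1}. For Theorem \ref{thm2}, the second follows from \eqref{slow2}. For Theorem \ref{thm1}, Lemma \ref{extension}(b) gives $\partial_jG\ge ct^{-a_j}$. Since $g_j\ge0$, we get $\Ls G\ge c\,\Os-C/s$, and $1/s=o(\pi)$ outside $\cN$.

Take $\psi(y)=1/y$ for $y\ge1$. Then $[\psi\circ G]_w\le CG^{-2}$, the last term of \eqref{chain} is $O(G^{-3}\Omega)$, and $G$ is comparable to $\log s$. Therefore, by \eqref{above},
\[
\cD U\le-G^{-2}\big(\cL G-o(\Omega)\big)-\pi+Cs^{-1-\eta_0}\le-\frac{c}{s\log^2s}.
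\]
We have $U(x)\to0$, and $U(x)\ge c/\log s$ outside a bounded set. On that set we redefine $U$ to be $1$. Since $s(X_{n+1})\ge s-C\|\xi_n\|$, assumption (A3) shows that this changes $\cD U$ by $O(s^{-1-\delta/2})$. So the last bound on $\cD U$ still holds for $s>s_0$, say.

Let $b=\inf_{s\le s_0}U>0$. By (A5), there is an $n_0$ such that $U(X_{n_0})<b/2$ with positive probability. Given this event, the supermartingale inequality shows that, with probability at least $1/2$, the process never visits $\{s\le s_0\}$ after time $n_0$. The compensator of a non-negative supermartingale is finite. So, on that event,
\[
\sum_{n\ge n_0}\frac1{s(X_n)\log^2s(X_n)}<\infty\qquad\text{almost surely},
\]
and $s(X_n)\to\infty$.

\medskip
\emph{Step 3: at the threshold.}
Consider Theorem \ref{thm1} iii), or Theorem \ref{thm2} with $\Lambda=1$ and $\eps(x)=O(s^{-\eta})$. After decreasing $\eta$, we have for every $N$
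\[
s\,\Ls(F+\hat f_N)\le CN^{-1/2}+CN^3s^{-\eta}\qquad\text{on }\cN .
\]
Let $L$ be large. Take $N=\lceil L^4\rceil$, $\gamma=L^{-2}$ and $\psi(y)=\sqrt y$ for $y\ge1$, and consider the band $L/2<\log t<2L$. There $G$ is comparable to $L$ and $s\ge ce^{aL/2}$, so any negative power of $s$ is negligible against any power of $L$.

Differentiating the scaling relation gives $\sum_ia_iw_i\partial_iG=1+\gamma$. By the Cauchy--Schwarz inequality, $\sum_iw_i(\partial_iG)^2\ge1/s$. In the band, \eqref{chain} therefore yields
\[
\cL(\psi\circ G)\le-cL^{-5/2}\,\Of+
\begin{cases}
(CL^{-5/2}-cL^{-3/2})/s&\text{on }\cN,\\
CN^3\,\Os&\text{outside }\cN.
\end{cases}
\]
The error in Lemma \ref{expansion} is $O(N^9s^{-\min(\eta,\eta_0)}\Omega)$. By \eqref{slow2} and Lemma \ref{penalty}, there is an $L_0$ such that $\cD U\le-cL^{-3/2}/s$ in the band whenever $L\ge L_0$. In particular, the process leaves the band almost surely.

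Fix $n_0$ and put $\tau_1=n_0$. Let $L_k=\log^+t(X_{\tau_k})$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which the process leaves the band with parameter $L_k$. We stop when $L_k<L_0$. On the whole state space $U=\sqrt{(1+\gamma)\log^+t}+O(1)$, uniformly in $L$. So optional stopping gives
\[
\esp(Y\mid\mathcal F_{\tau_k})\le1+CL_k^{-1/2},\qquad\text{where }Y=\sqrt{L_{k+1}/L_k}.
\]
Since $Y\notin(2^{-1/2},2^{1/2})$, we have $\sqrt Y\le(1+Y)/2-c$. Thus, if $L_0$ is large enough, the stopped sequence $(L_k^{1/4})$ is a non-negative supermartingale, and it cannot tend to infinity. As $n_0$ is arbitrary, $\pr(\|X_n\|\to\infty)=0$.
\end{proof}

\section{Applications}

\subsection{State-dependent multitype Galton--Watson processes}

We consider the model of \cite{klebaner91} and \cite[Section 3.2]{adam}, without primitivity. Given $Z_n=z\in\N^d$, individuals reproduce independently, and the offspring of an individual of type $k$ is distributed as a row vector $\zeta_k(z)=(\zeta_{kl}(z))_{l}$. We make the following assumptions.
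\begin{itemize}
\item The mean matrix is $M+Q(z)$, where $M$ is as in Section 2, $Q(z)\ge0$, and $g(z)=zQ(z)$ is bounded.
\item The covariance matrix $\Sigma_k(z)$ of $\zeta_k(z)$ tends to a limit $\Sigma_k$ as $|z|\to\infty$, and $u_j^\top V(v_j)u_j>0$ for $j\in I$.
\item For some $\delta\in(0,1]$, we have $\esp\,\zeta_{kl}(z)^{2+\delta}\le C\min(1,\esp\,\zeta_{kl}(z))$. This holds for bounded offspring, and for Poisson offspring with bounded means.
\item In each state, each individual has a positive probability of having no children, and (A5) holds.
\end{itemize}
By the last assumption, every non-zero state is transient. So survival and $\|Z_n\|\to\infty$ are almost surely the same event.

\begin{proposition}\label{gw}
The process $(Z_n)$ satisfies (A1)--(A3), with
\[
\eps(z)=C\max_k\|\Sigma_k(z)-\Sigma_k\|+Cs^{-a/2}.
\]
\end{proposition}

\begin{proof}
Only (A2) and (A3) need a proof. If $k\notin S_j$, then $M_{kl}=0$ for all $l\in S_j$. Hence $\esp(\zeta_ku_j)^p\le C(Q(z)u_j)_k$ for $p\in\{2,2+\delta\}$, and
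\[
\sum_{k\notin S_j}z_k\,\esp(\zeta_ku_j)^p\le Cg_j,\qquad
\sum_{k\in S_j}z_k\,\esp(\zeta_ku_j)^p\le Cw_j .
\]
Letting $z_k\to\infty$ in the first bound shows that $\Sigma_ku_j=0$ for $k\notin S_j$. For independent centred variables, Rosenthal's inequality reads
\[
\esp\Big|\sum_iY_i\Big|^{2+\delta}\le C\Big(\sum_i\esp Y_i^2\Big)^{1+\delta/2}+C\sum_i\esp|Y_i|^{2+\delta}.
\]
It gives (A3), because $g$ is bounded.

The covariance in (A2) equals $\sum_kz_k\,u_i^\top\Sigma_k(z)u_j$. The types in $S_i\cap S_j$ contribute $u_i^\top V(z)u_j$, up to an error $C\max_k\|\Sigma_k(z)-\Sigma_k\|\sqrt{w_iw_j}$. By the Cauchy--Schwarz inequality, the types outside $S_i$ contribute at most
\[
C\sqrt{g_i(w_j+g_j)}\le Cs^{-a/2}\sqrt{\bar w_i\bar w_j}
\]
in absolute value. The same holds for the types outside $S_j$.
\end{proof}

For a convergent drift, which is the case considered in \cite{adam}, Theorem \ref{thm1} gives the following.

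\begin{corollary}
Suppose that $g(z)\to D$. If $Du_j>0$ for some $j\in I\setminus T$, the process survives with positive probability. If $I=T$, it dies out almost surely when $\sum_jDu_j<1$, and survives with positive probability when $\sum_jDu_j>1$.
\end{corollary}

With our normalization, $Du_j$ is the limit of the ratio \eqref{classical} for class $j$. These ratios add up, so classes that would each die out alone can survive together.

\subsection{Transitions that become rare in large populations}

Suppose now that the terminal classes are aperiodic and that, for some $\eta>0$,
\[
Q_{kl}(z)=q_{kl}\,|z|^{-\beta_{kl}}\big(1+O(|z|^{-\eta})\big),\qquad
\Sigma_k(z)=\Sigma_k+O(|z|^{-\eta}),
\]
where $q_{kl}\ge0$ and $\beta_{kl}\ge1$. Consider the condition
\begin{equation}\label{window}
\beta_{kl}\ge2-a_j\quad\text{whenever $j\in I$, $k$ is terminal, $l\in S_j$ and $q_{kl}>0$.}
\end{equation}
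For $\theta\in\Theta$ put $x^\theta=\sum_{i\in T}\theta_iv_i$ and
\[
D_j(\theta)=|x^\theta|^{a_j-2}\sum_{k,l:\ \beta_{kl}=2-a_j}x^\theta_k\,q_{kl}\,(u_j)_l .
\]

\begin{thm}\label{thm3}
\leavevmode
\begin{enumerate}[i)]
\item If \eqref{window} holds and $D_j(\theta)+\theta_j$ is positive on $\Theta$ for some $j$, the process dies out almost surely if and only if $\Lambda\le1$.
\item If there is one terminal class, the process dies out almost surely if and only if \eqref{window} holds and $\sum_{j\in I}\Gamma(a_j)\kappa_jD_j\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Non-terminal parents contribute $O(z^\flat/s)$ to $g_j$. Under \eqref{window}, terminal parents contribute $O(s^{a_j-1})$, so (A4) holds. On $\cN$ we have $z=s\,x^{\theta(z)}+O(s^{7/8})$ and $s^{-a_j}z^\flat\le s^{-a/2}$. Hence $s^{1-a_j}g_j-D_j(\theta(z))$ is polynomially small on $\cN$, and i) follows from Proposition \ref{gw} and Theorem \ref{thm2}.

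With one terminal class, it remains to consider the case where \eqref{window} fails. All terminal coordinates of $z$ are comparable to $s$ on $\cN$. So $R\to\infty$ on $\cN$, and Theorem \ref{thm1} ii) applies.
\end{proof}

\noindent\textbf{Example.}
Let $d\ge2$, $m>0$, $q>0$ and $\beta\ge1$. Each individual has a Poisson number of children of its own type, with mean $1$. Independently, an individual of type $k<d$ has a Poisson number of children of type $k+1$, with mean $m$. An individual of type $d$ has a Poisson number of children of type $1$, with mean $q|z|^{-\beta}$.

Each type is a critical class, and $a=a_1=2^{1-d}$. The normalization gives $(u_j)_j=2$, and coordinate $j-1$ of \eqref{basis} gives $m_{j-1,j}=m$. Hence $\kappa_1=m^{1-a}$. Condition \eqref{window} reads $\beta\ge2-a$. If $\beta=2-a$, then $D_1=2^{2-a}q$, and the other $D_j$ vanish.

\begin{corollary}
Let $a=2^{1-d}$. Started from a non-zero state, this process survives with positive probability if and only if
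\[
\beta<2-a,\qquad\text{or}\qquad \beta=2-a\ \text{ and }\ 2q\,(2m)^{1-a}\,\Gamma(a)>1 .
\]
\end{corollary}

For $d=2$ the critical exponent is $3/2$, and the condition at this exponent is $8\pi mq^2>1$. For every $d$ and every $z\ne0$, the matrix $M+Q(z)$ is primitive, with Perron root $1+(m^{d-1}q)^{1/d}|z|^{-\beta/d}$. The choice $\beta=2$ gives the example announced in the introduction.

\section{Proof of Lemmas \ref{expansion}--\ref{poisson}}\label{sec:lemmas}

In the first two proofs, $\esp$ is the conditional expectation given $\F$, and we write $x'=X_{n+1}$, $w_j'=x'u_j$ and $\xi=\xi_n$.

\begin{proof}[Proof of Lemma \ref{expansion}]
Call a term \emph{negligible} if it is $O(\|G\|s^{-\eta_0}\Omega)$. Since $w_j\le t^{a_j}$ and $g$ is bounded, $\Omega\le Ct^{-a}$.

Let $\Delta_j=t^{-a_j}(w_j'-w_j)$. By \eqref{basis},
\[
\esp\,\Delta_j=t^{-a_j}\Big(\sum_{i\prec j}m_{ij}w_i+g_j\Big)=O(\Omega),
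\]
because $a_j\ge2a_i$ for $i\prec j$. We also have $\bar w_jt^{-2a_j}\le C\Omega$. So (A2) and (A3) give
\begin{equation}\label{moments}
\esp\|\Delta\|^2\le C\Omega,\qquad \esp\|\Delta\|^{2+\delta}\le Ct^{-a\delta/2}\,\Omega .
\end{equation}
Let $E=\{\|\Delta\|\le c_0\}$, where $c_0$ is so small that, on $E$, the function $t$ stays between $t(w)/2$ and $2t(w)$ along the segment from $w$ to $w'$.

On $E$, the remainder in the second-order Taylor expansion of $G$ at $w$ is $O(\|G\|\|\Delta\|^3)$. Integrating along $r\mapsto r\star w$ shows that $|G(w)-G(0)|\le C\|G\|\log(2+t)$. Hence, outside $E$, the remainder is $O(\|G\|\|\Delta\|^{2+\delta}\log t)$. By \eqref{moments}, its expectation is negligible.

Let $c_{ij}$ be the column vector $(u_i^\top\Sigma_ku_j)_k$. Up to negligible terms and an error $O(\eps(x)[G]_w\Omega)$, we obtain
\begin{equation}\label{taylor}
\esp\,G(w')-G(w)=\sum_j\Big(\sum_{i\prec j}m_{ij}w_i+g_j\Big)\partial_jG
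+\frac12\sum_{i,j}(xc_{ij})\,\partial_i\partial_jG .
\end{equation}
The terms $m_{ij}w_i\partial_jG$ with $j\notin I_i$ are negligible, since then $a_j\ge4a_i$.

The space of column vectors supported on $S_i\cap S_j$ contains $c_{ij}$ and is invariant under $M$. A combination $\sum_l\alpha_lu_l$ lies in this space only if $l\preceq i$ and $l\preceq j$ whenever $\alpha_l\ne0$. To see this, evaluate it on each class $l$ that is maximal among those with $\alpha_l\ne0$. Splitting off the generalized eigenspace for the eigenvalue $1$, we can therefore write
\begin{equation}\label{fitting}
c_{ij}=\sum_{l\preceq i,\ l\preceq j}\alpha_{ij}^l\,u_l+(\mathrm{Id}-M)b_{ij},
\end{equation}
with $b_{ij}$ supported on $S_i\cap S_j$.

The vectors $v_jM$ and $v_j$ agree on $S_j$, and $v_ju_l=0$ for $l\prec j$. Multiplying \eqref{fitting} by $v_j$ gives $\alpha_{jj}^j=v_jc_{jj}=2$. For every other triple in \eqref{fitting} we have $a_i+a_j\ge3a_l$, so $w_l\partial_i\partial_jG$ is negligible. Thus the right-hand side of \eqref{taylor} equals, up to negligible terms,
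\[
\cL G+\frac12\sum_{i,j}x(\mathrm{Id}-M)b_{ij}\;\partial_i\partial_jG .
\]

To remove the last sum, put
\[
B(x)=\frac12\sum_{i,j}(xb_{ij})\,\partial_i\partial_jG(w).
\]
Fix $i,j$, with $a_i\le a_j$ say, and write $b=b_{ij}$ and $H=\partial_i\partial_jG$. Coordinatewise, $|b|\le Cu_i$. In particular $|B(x)|\le C\|G\|(1+t)^{-a}$. We have
\[
\esp\big((x'b)H(w')\big)-(xb)H(w)
=-x(\mathrm{Id}-M)b\,H(w)+g(x)b\,H(w)+\esp\big((x'b)(H(w')-H(w))\big).
\]
The first term gives the required cancellation. The second is $O(\|G\|g_it^{-2a_i})$, hence negligible. On $E$, the variable in the third term is bounded by
\[
C\|G\|\,w_i'\,t^{-2a_i}\|\Delta\|\le C\|G\|\big(\Omega\|\Delta\|+t^{-a}\|\Delta\|^2\big).
\]
Outside $E$, it is bounded by $C\|G\|(1+\|\Delta\|)\le C\|G\|\|\Delta\|^{2+\delta}$. By \eqref{moments}, the third term is negligible too.

We take $\widetilde G(x)=G(w)+B(x)\mathbf 1_{\{|B(x)|\le1\}}$. If $s^a\ge C(1+\|G\|)$, the truncation has no effect at $x$, nor at $x'$ on $E$. Outside $E$ it changes the value by $O(\|G\|)$, which is negligible in expectation.
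\end{proof}

\begin{proof}[Proof of Lemma \ref{penalty}]
The restriction $M'$ of $M$ to the types in non-critical classes has spectral radius less than $1$. Let $b=(\mathrm{Id}-M')^{-1}\mathbf 1$, extended by zero, and let $\ell=K\sum_ju_j-b$. By \eqref{basis}, the vector $(M-\mathrm{Id})\sum_ju_j$ is non-negative, positive on the non-terminal critical classes, and zero on the terminal ones. So, for large $K$, the vector $\ell$ is positive and $x(M-\mathrm{Id})\ell\ge x^\flat$.

Put $P_1(x)=(1+x\ell)^{-a/4}$. The number $z=1+\esp\,x'\ell$ satisfies $1+x\ell+x^\flat\le z\le Cs$. For $z+y\ge1$,
\[
(z+y)^{-a/4}\le z^{-a/4}-\tfrac a4\,z^{-1-a/4}\,y+Cz^{-2-a/4}y^2+C|y/z|^{2+\delta}.
\]
Taking $y=\xi\ell$ and using (A3), we get
\[
\cD P_1\le-c\,s^{-1-a/4}x^\flat+Cs^{-1-\eta_0}.
\]

Let $x_T$ and $M_T$ be the restrictions of $x$ and $M$ to the terminal types. Let $\Pi=\lim_nM_T^{np}$, where $p$ is a common multiple of the periods of the terminal classes. This is the spectral projection of $M_T$ for the eigenvalues of modulus $1$. Put $\check x=x_T(\mathrm{Id}-\Pi)$. As $x_T\Pi$, extended by zero, lies in $\cC$,
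\begin{equation}\label{dist}
\operatorname{dist}(x,\cC)\le C(\|\check x\|+x^\flat).
\end{equation}
There are a norm $\|\cdot\|_*$ and a number $\rho<1$ such that $\|\check xM_T\|_*\le\rho\|\check x\|_*$ for all $x$. Put $P_2(x)=\|\check x\|_*(1+s)^{-7/4}$, which is $O((1+s)^{-3/4})$.

Recall that $s(x')\ge s-C\|\xi\|$. On the event $\{C\|\xi\|\le s/2\}$, it follows that
\[
P_2(x')\le(1+s)^{-7/4}\big(\rho\|\check x\|_*+C(x^\flat+1+\|\xi\|)\big).
\]
The complementary event has probability $O(s^{-1-\delta/2})$, and $\esp\|\xi\|=O(s^{1/2})$. Hence
\[
\cD P_2\le-c\,s^{-7/4}\|\check x\|+Cs^{-7/4}x^\flat+Cs^{-1-\eta_0}.
\]

Take $P=P_1+P_2$ and $\pi=c\,(s^{-1-a/4}x^\flat+s^{-7/4}\|\check x\|)$, with $c$ small. Outside $\cN$, either $x^\flat>s^{a/2}$, or $\|\check x\|\ge cs^{7/8}$ by \eqref{dist}. In both cases $\pi\ge c\,s^{-1+a/8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{extension}]
Define
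\[
F(w)=\int_0^\infty\Big(e^{-r}-\exp\Big(-\sum_j\kappa_jr^{a_j}w_j\Big)\Big)\frac{dr}r .
\]
Define $F^+$ in the same way from the numbers $\kappa_j^+=1$ for $j\in T$ and $\kappa_i^+=2\big(\sum_{j\in I_i}m_{ij}\kappa_j^+\big)^{1/2}$ for $i\notin T$. Both functions are smooth on $\R_+^I\setminus\{0\}$. Their scaling relation follows from a change of variable and the identity $\int_0^\infty(e^{-r}-e^{-\lambda r})\,dr/r=\log\lambda$. By scaling and compactness, for each $b>0$,
\begin{equation}\label{integral}
c\,t^{-b}\le\int_0^\infty r^{b-1}\exp\Big(-\sum_j\kappa_jr^{a_j}w_j\Big)dr\le C\,t^{-b},
\end{equation}
and likewise with $\kappa^+$. This proves (b). For $i\notin T$,
\[
\partial_i^2F+\sum_{j\in I_i}m_{ij}\partial_jF
=\Big(\sum_{j\in I_i}m_{ij}\kappa_j-\kappa_i^2\Big)
\int_0^\infty r^{2a_i-1}\exp\Big(-\sum_j\kappa_jr^{a_j}w_j\Big)dr=0 .
\]
For $F^+$ the prefactor is $-\frac34(\kappa_i^+)^2$. This proves (c) for $F$ and $F^+$.

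Let $Y_w$ be the sum of independent subordinators with exponents $\varphi_j$, the $j$th one taken at time $w_j$. Thus
\[
\esp\,e^{-\lambda\cdot Y_w}=e_\lambda(w):=\exp\Big(-\sum_j\varphi_j(\lambda)w_j\Big),
\]
and $Y_{r\star w}$ has the law of $rY_w$. The integral in \eqref{integral} equals $\Gamma(b)\,\esp|Y_w|^{-b}$, so $Y_w\ne0$ almost surely when $w\ne0$. We define
\[
\hat f(w)=\esp\,f(Y_w).
\]
Then $\hat f(r\star w)=\hat f(w)$ and $|\hat f|\le\max_\Theta|f|$.

Suppose that a function $H$ satisfies $|\partial^\alpha H(y)|\le K|y|^{-b-|\alpha|}$ for $|\alpha|\le n$, with $b\ge0$. Then $J_jH$ satisfies the same bounds with $K,b,n$ replaced by $CK,b+a_j,n-1$. This is clear for $j\in T$. For $j\notin T$ it follows by splitting the integral at $|z|=|y|$. By Dynkin's formula and the finiteness of all negative moments of $|Y_w|$, for $|\alpha|\le3$,
\begin{equation}\label{dynkin}
\partial^\alpha\hat f(w)=\esp\Big(\prod_jJ_j^{\alpha_j}f\Big)(Y_w)
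=O\big(|f|_3\,t^{-\sum_ja_j\alpha_j}\big).
\end{equation}
These derivatives are continuous by uniform integrability. This completes (a).

If $f(y)=y^\alpha/|y|^n$ with $|\alpha|=n\ge1$, then
\[
\hat f(w)=\frac1{(n-1)!}\int_0^\infty
\big[(-\partial_\lambda)^\alpha e_\lambda(w)\big]_{\lambda=(r,\dots,r)}\,r^{n-1}\,dr .
\]
By homogeneity, the integrand is $r^{-1}\exp(-\sum_j\kappa_jr^{a_j}w_j)$ times a polynomial in $r\star w$ without constant term. So we may differentiate in $w$ under the integral. By \eqref{phi}, each $e_\lambda$ satisfies the heat equations
\[
\partial_i^2e_\lambda+\sum_{j\in I_i}m_{ij}\partial_je_\lambda=0,\qquad i\notin T .
\]
Hence so does $\hat f$. By linearity, (c) holds for all polynomials.

Finally, let $x\in\cN$. For $j\notin T$ we have $w_j\le Cx^\flat\le Cs^{a/2}$. So the point $\tilde w=s^{-1}\star w$ is within $O(s^{-a/2})$ of the point $(\theta,0)$ whose terminal coordinates are $\theta(x)$ and whose other coordinates vanish. By scaling, for $G=F$ or $G=\hat f$,
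\[
s\,\Ls G=\sum_{i\in T}\tilde w_i\,\partial_i^2G(\tilde w)+\sum_{j\in I}s^{1-a_j}g_j\,\partial_jG(\tilde w).
\]
At $(\theta,0)$ we have $\partial_jF=\kappa_j\Gamma(a_j)$ for $j\in I$ and $\partial_i^2F=-1$ for $i\in T$. By \eqref{dynkin}, at the same point, $\partial_j\hat f=J_jf(\theta)$ and $\partial_i^2\hat f=\partial_i^2f(\theta)$. Together with the bounds on derivatives of order at most $3$, this gives (d).
\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
We use the sampling relation between Wright--Fisher and Moran models; see \cite{dk} and, for immigration by jumps, \cite{foucart}. Since $\sum_{j\in T}\theta_j\partial_jf=0$, the operator $\cA$ does not change if each $D_j$ is replaced by $D_j'=D_j+\theta_j$.

\medskip
\emph{A finite chain.}
For $\zeta\in T^N$, let $\theta_\zeta\in\Theta$ be its vector of frequencies. Consider the following moves.
\begin{itemize}
\item Under $\mathcal M$, for each ordered pair $n\ne n'$, the coordinate $\zeta_n$ is replaced by $\zeta_{n'}$ at rate $1$.
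\item Under $J_j^N$ with $j\in T$, each coordinate is replaced by $j$ at rate $1$.
\item Under $J_j^N$ with $j\notin T$, events occur at rate $\nu_j(dz)$. At such an event each coordinate, independently, is replaced by $i\in T$ with probability $z_i/(1+|z|)$, and is otherwise kept.
\end{itemize}
Under $J_j^N$, a given coordinate is replaced at a rate $b_j\in(0,\infty)$ that does not depend on $N$. So
\[
\cA^N=\mathcal M+\sum_{j\in I}D_j'(\theta_\zeta)\,J_j^N
\]
generates a Markov chain on the finite set $T^N$.

For a function $\chi$ on $T^N$, let $\mathcal B\chi(\theta)$ be its mean when the coordinates are independent with law $\theta$. This is a polynomial $q$, homogeneous of degree $N$, and its extension is $f(y)=q(y)/|y|^N$. On $\Theta$, Euler's identity gives
\[
\sum_{i\in T}\theta_i\partial_i^2f=\sum_{i\in T}\theta_i\partial_i^2q-N(N-1)q=\mathcal B\mathcal M\chi,
\qquad J_jf=\mathcal BJ_j^N\chi .
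\]
For $j\in T$ the second identity is $\partial_jf=\partial_jq-Nq$. For $j\notin T$ it follows from $f(\theta+z)=q\big((\theta+z)/(1+|z|)\big)$.

\medskip
\emph{A contraction that is uniform in $N$.}
Couple two copies $\zeta,\zeta'$ of the chain as follows. They make the same $\mathcal M$-moves. They make the same $J_j^N$-moves with intensity $\min(D_j'(\theta_\zeta),D_j'(\theta_{\zeta'}))$, and the remaining intensity acts on one copy only. Let $p$ be the fraction of coordinates at which they differ.

Under $\mathcal M$, the fraction $p$ moves by $+1/N$ and by $-1/N$, each at rate $N^2p(1-p)$. The one-sided intensities are $O(p)$, because the $D_j'$ are Lipschitz. One-sided moves can increase $p$ only through the coordinates that agree, so they contribute at most $Kp(1-p)$ to the drift of $p$, for some $K>0$. By the positivity condition in (A6), the common moves contribute at most $-cp$.

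Let $\omega(p)=1-e^{-Kp}$. Since $\omega$ is concave and $N^2(2\cosh(K/N)-2)\ge K^2$, the generator of the coupling applied to $\omega(p)$ is at most
\[
\omega'(p)\big(-Kp(1-p)+Kp(1-p)-cp\big)\le-c'\omega(p).
\]
Hence $\esp\,p_\tau\le Ce^{-c'\tau}p_0$ for all times $\tau\ge0$, uniformly in $N$. In particular the chain has a unique stationary law. Let $\mu_N$ be the corresponding law of $\theta_\zeta$.

\medskip
\emph{The Poisson equation.}
Let $\rho$ be a Lipschitz function on $\Theta$, and put
\[
\chi_N(\zeta)=\int_0^\infty\big(\esp_\zeta\,\rho(\theta_{\zeta(\tau)})-\mu_N(\rho)\big)\,d\tau .
\]
Then $\cA^N\chi_N=\mu_N(\rho)-\rho(\theta_\zeta)$. By the contraction, $|\chi_N|\le C$ and $|\chi_N(\zeta)-\chi_N(\zeta')|\le Cp$. Consequently $|J_j^N\chi_N|\le C$.

Take $f_N=\mathcal B\chi_N$. Then $|f_N|\le C$. Applying Leibniz's rule to
\[
f_N(y)=\sum_{\zeta\in T^N}\chi_N(\zeta)\prod_{n=1}^N\frac{y_{\zeta_n}}{|y|}
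\]
gives $|f_N|_3\le CN^3$. If $\zeta$ has independent coordinates with law $\theta$, then $\esp\|\theta_\zeta-\theta\|\le N^{-1/2}$. Therefore
\begin{align}
\rho(\theta)+\cA f_N(\theta)-\mu_N(\rho)
&=\esp\Big(\rho(\theta)-\rho(\theta_\zeta)
+\sum_j\big(D_j'(\theta)-D_j'(\theta_\zeta)\big)J_j^N\chi_N(\zeta)\Big)\notag\\
&=O(N^{-1/2}).\label{approx}
\end{align}

For any polynomial $f$, we have $\cA f\le0$ at a maximum point of $f$ and $\cA f\ge0$ at a minimum point. Applying this to $f_N-f_{N'}$ gives
\[
|\mu_N(\rho)-\mu_{N'}(\rho)|\le C\big(N^{-1/2}+N'^{-1/2}\big).
\]
So $\mu_N$ converges weakly to a probability measure $\mu$, and \eqref{approx} holds with $\mu$ in place of $\mu_N$.

If $f$ is a polynomial, the function $\rho=\cA f$ is Lipschitz. Evaluating \eqref{approx} at a maximum point and at a minimum point of $f+f_N$ shows that $\mu(\cA f)=0$. If $\mu'$ is another probability measure with this property, integrating \eqref{approx} shows that $\mu'(\rho)=\mu(\rho)$ for every Lipschitz $\rho$. So $\mu'=\mu$. The choice $\rho=R_\infty$ gives the polynomials of the lemma.
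\end{proof}

\end{document}
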